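\documentclass{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\newcommand{\bfe}[1]{\textbf{\emph{#1}}}
\newcommand{\gOr}{\mathsf{Or}}
\newcommand{\gAnd}{\mathsf{And}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gM}{\mathsf{M}}
\newcommand{\gI}{\mathsf{I}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gNot}{\mathsf{Not}}
\newcommand{\gAny}{\mathsf{Any}}
\newcommand{\gAll}{\mathsf{All}}
\newcommand{\gHold}{\mathsf{Hold}}

\title{The Exact Complexity of Equilibria and Convergence\\ in Social Network Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon and Apt proved that deciding whether a social network game has a pure Nash equilibrium is NP-complete. We show that it is NP-hard even to distinguish the games in which \emph{every} improvement path is finite from the games that have \emph{no} Nash equilibrium. This holds for equitable networks with three products and at most two neighbours per node, and neither number can be lowered.

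We also determine the complexity of the four convergence properties that they proved co-NP-hard. The finite improvement property (FIP), the finite best response property (FBRP) and weak acyclicity are PSPACE-complete, while the uniform FIP is EXPTIME-complete. The FIP and the FBRP stay PSPACE-complete with a single product.

Finally, we solve their open problem on simple cycles: on these graphs the FIP is PSPACE-complete, already for a fixed number of products.
\end{abstract}

\section{Introduction}

\subsection{Background}

In the threshold model of Apt and Markakis \cite{AM}, agents placed on a weighted directed graph choose among competing products. Simon and Apt \cite{SA} turned this model into a strategic game. An agent earns the weight of the neighbours who chose his product and pays a threshold for it; he may also abstain.

The main theorem of \cite{SA} says that the existence of a pure Nash equilibrium in these games is NP-complete. The same paper proves co-NP-hardness of four properties that express convergence of improvement paths. It leaves their exact complexity open, conjectures that the FBRP is not in co-NP, asks for the complexity of the FIP on simple cycles, and proposes to study equitable networks, in which an agent weighs all his neighbours equally.

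\subsection{Motivation}

The reductions of \cite{SA} start from PARTITION, so they rely on large numbers and on agents with many neighbours. Moreover, in the proof of the main theorem a solution is guessed by agents who have no incentive to look for it. An equilibrium may then exist although the players never reach it.

One could therefore hope that sparse equitable networks are easy, or at least that a network which always stabilizes can be told apart from one which never does. We show that neither is true. For this we need networks that carry out a computation correctly from every initial joint strategy and under every order of moves.

\subsection{Related work}

Gottlob, Greco and Scarcello \cite{GGS} proved that the existence of a Nash equilibrium is NP-complete for graphical games with bounded neighbourhoods and arbitrary payoffs. Closer to our setting, Apt, Simon and Wojtczak \cite{ASW} removed the need for large numbers. They proved NP-completeness for coordination games on unweighted directed graphs, which correspond to thresholds equal to zero. They also showed that coordination games with two colours are weakly acyclic. These hardness results do not provide convergence on the positive instances.

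Fabrikant and Papadimitriou \cite{FP} established PSPACE-hardness for sink equilibria of graphical games and for convergence of BGP. We borrow from them the idea of reducing from halting from every configuration. Further results of this kind were obtained for congestion games \cite{MSk} and for asynchronous dynamics \cite{EFSW,JLSW}. We know of no lower bound beyond co-NP-hardness for the four convergence properties of social network games.

Our networks are self-stabilizing in the spirit of Dijkstra \cite{Dij}. They use C-elements and dual-rail logic, which are standard in the theory of asynchronous circuits initiated in \cite{MB}. Our way of obtaining negation from three products comes from the game without a Nash equilibrium in \cite{SA}. Schedulers were studied systematically in \cite{AS}.

\subsection{Plan of the paper and summary of the results}

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:ne} we prove a simulation theorem and deduce from it the strengthened hardness result for Nash equilibria. In Section~\ref{sec:ne-special} we show that its parameters are optimal.

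Section~\ref{sec:fip} contains the PSPACE-completeness of the FIP, the FBRP and weak acyclicity. In Section~\ref{sec:fip-special} we treat networks with one product and simple cycles, each by a separate construction. The uniform FIP is shown to be EXPTIME-complete in Section~\ref{sec:ufip}. Section~\ref{sec:conc} collects the results and lists the cases that we did not settle.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Strategic games}

All games are finite and all Nash equilibria are pure. In an \bfe{improvement step} one player changes his strategy and strictly increases his payoff. An \bfe{improvement path} is a maximal sequence of such steps. A game has the \bfe{FIP} \cite{MS} if all improvement paths are finite. It has the \bfe{FBRP} if this holds for the paths in which the players always switch to best responses. It is \bfe{weakly acyclic} if a finite improvement path starts at every joint strategy.

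A \bfe{scheduler} selects, in each joint strategy that is not a Nash equilibrium, a player who can improve. That player may take any improvement step. A game has the \bfe{uniform FIP} \cite{SA} if for some scheduler all resulting paths are finite. By \cite{AS}, this notion does not change if the scheduler may depend on the whole history. To \bfe{call} a player is to schedule him until he plays a best response. The FIP implies the FBRP and the uniform FIP. Each of these implies weak acyclicity, which implies that a Nash equilibrium exists.

The positions of a path are its \bfe{moments}. We say that a player \bfe{holds} his current strategy, and that in a step he \bfe{leaves} one strategy and \bfe{enters} another. An \bfe{improvement cycle} is a periodic sequence of improvement steps that is infinite in both directions. A game has the FIP iff it has no improvement cycle.

\subsection{Social network games}

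A \bfe{network} consists of a directed graph without self loops, with rational weights $w_{ji}\in[0,1]$ on the edges $j\to i$. Each node $i$ has a non-empty finite set $P(i)$ of \bfe{products}, with rational \bfe{thresholds} $\theta(i,t)\in(0,1]$ for $t\in P(i)$. The set $N(i)$ of \bfe{neighbours} of $i$ consists of the nodes $j$ with $j\to i$, and $\sum_{j\in N(i)}w_{ji}\le1$. A node without neighbours is a \bfe{source node}.

In the associated game the players are the nodes, and $i$ chooses from $P(i)\cup\{t_0\}$. The strategy $t_0$ yields $0$. A product $t$ yields a fixed positive constant to a source node, and it yields
\[
\sum_{j\in N(i),\ s_j=t} w_{ji}-\theta(i,t)
\]
to any other node $i$, where $s$ is the joint strategy.

A network is \bfe{equitable} if $w_{ji}=1/|N(i)|$ for all edges. We call it \bfe{lean} if it is equitable, it uses at most three products, and each node has at most two neighbours.

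A node whose neighbours do not move cannot return to a strategy it has left. This gives the following observation of \cite{SA}.

\begin{note}\label{note}
On an improvement cycle each node that moves has a neighbour that moves. So the moving nodes contain a directed cycle of the graph.
\end{note}

\section{Nash equilibria: general case}
\label{sec:ne}

Our strengthening of the main theorem of \cite{SA} is as follows.

\begin{theorem}\label{thm:np}
From a Boolean formula one can construct in polynomial time a lean network whose game has the FIP if the formula is satisfiable, and has no Nash equilibrium otherwise. In particular, the existence of a Nash equilibrium is NP-complete for lean networks.
\end{theorem}

We derive it from a general simulation result. The products are $a,b,c$, and we use $a$ and $c$ as the two values of a bit. The \bfe{orbit} of $x$ under a map $F$ is the sequence $x,F(x),F(F(x)),\ldots$

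\begin{theorem}\label{thm:sim}
Let $F:\{a,c\}^n\to\{a,c\}^n$ and $H\subseteq\{a,c\}^n$ be given by Boolean circuits. One can construct in polynomial time a lean network whose game satisfies the following.
\begin{enumerate}[(i)]
\item If $H$ is empty, then it has no Nash equilibrium.
\item If every orbit meets $H$, then it has the FIP.
\item If some orbit avoids $H$, then it is not weakly acyclic.
\end{enumerate}
\end{theorem}

The network has a register and a clock node. While the clock does not hold $b$, the content $x$ of the register is replaced by $F(x)$. While the clock holds $b$, the nodes that did this work are reset. The clock can run forever only if both tasks are eventually completed in every round.

\subsection{Building blocks}

There are three source nodes, with the product sets $\{a\}$, $\{b\}$ and $\{c\}$. In this subsection we assume that they hold their products. Every other node has two neighbours $x,y$ of weight $\frac12$. We allow $x=y$, which means one neighbour of weight $1$ and yields the same payoffs. Each property below follows by comparing the payoffs of the node.

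\begin{itemize}
\item The nodes $\gOr_t(x,y)$, $\gC_t(x,y)$ and $\gAnd_t(x,y)$ have the single product $t$, with the thresholds $\frac14$, $\frac12$ and $\frac34$, respectively. The table shows how many of $x,y$ hold $t$ when the given step is an improvement.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\gOr_t$ & $\gC_t$ & $\gAnd_t$\\
\hline
entering $t$ & 1 or 2 & 2 & 2\\
leaving $t$ & 0 & 0 & 0 or 1\\
\hline
\end{tabular}
\end{center}
A longer list of arguments denotes a chain of such nodes.

\item The node $\gM_Q(x,y)$ has the product set $Q$, with all thresholds $\frac14$. It enters a product only if a neighbour holds it, and leaves it only if no neighbour holds it. In a Nash equilibrium it holds a product from $Q$ held by a neighbour if there is one, and $t_0$ otherwise.

\item The \bfe{converter} $\gI_{t\to t'}(x)$ has as neighbours $x$ and the source node for $t'$. Its products are $t$, with the threshold $\frac18$, and its \bfe{default} $t'$, with the threshold $\frac14$. It enters $t$ only if $x$ holds $t$, and leaves $t$ only if $x$ does not. It leaves $t'$ only by entering $t$. Its unique best response is $t$ if $x$ holds $t$, and $t'$ otherwise.

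\item A \bfe{$t$-gate} has the product $t$ with the threshold $\frac78$, and some other products with thresholds at most $\frac14$. It enters $t$ only if both neighbours hold $t$. In a Nash equilibrium it holds $t$ iff both neighbours do.
\end{itemize}

For $\{t,t',t''\}=\{a,b,c\}$ put
\[
\gNot_t(x):=\gI_{t''\to t}(\gI_{t'\to t''}(\gI_{t\to t'}(x))).
\]
In a Nash equilibrium this node holds $t$ iff $x$ does not.

A node is \bfe{active} if it does not hold $b$. In terms of activity, $\gAny:=\gAnd_b$ is a disjunction and $\gAll:=\gOr_b$ is a conjunction. For $t\in\{a,c\}$ we denote by $\bar t$ the other element of $\{a,c\}$.

For $t\in\{a,c\}$ the \bfe{probe} $\gT_t(f,z)$ is the node $\gI_{t\to b}(g)$, where $g$ is a $t$-gate with the neighbours $\gI_{b\to t}(f)$ and $z$. The only other product of $g$ is $b$, with the threshold $\frac14$. In a Nash equilibrium the probe is active iff $f$ is active and $z$ holds $t$. Along a path it has the following property.
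\begin{itemize}
\item[(P)] Suppose that the three nodes of the probe hold $b$ at a moment $\sigma$, and that the probe is active at a later moment $\tau$. Then there are moments $\sigma\le\tau_1\le\tau_2\le\tau$ such that $f$ is active at $\tau_1$ and $z$ holds $t$ at $\tau_2$.
\end{itemize}
Indeed, the probe left $b$ when $g$ held $t$. The node $g$ entered $t$ when both $z$ and $\gI_{b\to t}(f)$ held $t$. Before that, $\gI_{b\to t}(f)$ left $b$, at a moment when $f$ was active.

\subsection{The network}

Let $\kappa$ be the \bfe{clock} node, which we define last. A node of the form $\gHold(f):=\gC_b(\kappa,f)$ is called a \bfe{rail}. It can become active only while $\kappa$ is active, and inactive only while $\kappa$ is inactive.

\paragraph{The computing part.}
Below $i\in\{1,\ldots,n\}$ and $t\in\{a,c\}$. The register $X=(X_1,\ldots,X_n)$ is read by the rails
\[
\rho_{i,t}:=\gHold(\gT_t(\kappa,X_i)).
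\]
By pushing negations to the inputs, express the conditions `$F(x)_i=t$' and `$x\notin H$' by monotone circuits, without constants, in the literals `$x_j=a$' and `$x_j=c$'. Replace the literals by the rails $\rho_{j,a}$ and $\rho_{j,c}$, the disjunctions by $\gAny$, and the conjunctions by $\gAll$. Call the output nodes $\varphi_{i,t}$ and $\psi$, respectively. The result is written to a second register $Y$, and the node $D$ reports completion:
\begin{align*}
d_{i,t}&:=\gI_{b\to t}(\varphi_{i,t}), &
Y_i&:=\gM_{\{a,c\}}(d_{i,a},d_{i,c}),\\
A_{i,t}&:=\gT_t(\gT_t(\kappa,d_{i,t}),Y_i), &
A_i&:=\gAny(A_{i,a},A_{i,c}),\\
D&:=\gAll(\psi,A_1,\ldots,A_n).
\end{align*}
Then $Y$ is copied to $X$, and the node $D'$ reports completion:
\begin{align*}
\rho'_{i,t}&:=\gHold(\gT_t(D,Y_i)), &
e_{i,t}&:=\gI_{b\to t}(\rho'_{i,t}),\\
k_{i,t}&:=\gI_{\bar t\to t}(e_{i,\bar t}), &
X_i&:=\gM_{\{a,c\}}(k_{i,a},k_{i,c}),\\
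A'_{i,t}&:=\gT_t(\gT_t(\rho'_{i,t},k_{i,t}),X_i), &
A'_i&:=\gAny(A'_{i,a},A'_{i,c},\gAll(\rho'_{i,a},\rho'_{i,c})),\\
D'&:=\gAll(A'_1,\ldots,A'_n).
\end{align*}
We say that $X$ \bfe{stores} $x$ if for all $i$ both $X_i$ and $k_{i,x_i}$ hold $x_i$. Note that
\begin{itemize}
\item[(K)] as long as $e_{i,\bar t}$ holds $b$, the node $k_{i,t}$ does not leave $t$, and as long as $k_{i,t}$ holds $t$, the node $X_i$ does not leave $t$.
\end{itemize}

The nodes of this part other than $X_i$, $Y_i$ and $k_{i,t}$ are the \bfe{working nodes}. They include the inner nodes of probes and chains. They induce an acyclic graph, and we list them in a topological order $g_1,\ldots,g_m$. None of them has both products $a$ and $c$. Moreover,
\begin{itemize}
\item[(W)] if $\kappa$ and all working neighbours of a working node hold $b$, then $b$ is its unique best response.
\end{itemize}

\paragraph{The checklist.}
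This part verifies that $g_1,\ldots,g_m$ were reset in this order. Put $q'_0:=\kappa$. For $j=1,\ldots,m$ let $q_j$ be a $b$-gate with the neighbours $q'_{j-1}$ and $g_j$, and let $q'_j$ be a $b$-gate with the neighbours $q_j$ and $\kappa$. These $2m$ \bfe{checklist nodes} also have the products $t\in\{a,c\}$. We set $\theta(q'_j,t):=\frac14$, while $\theta(q_j,t)$ is $\frac14$ if $t\in P(g_j)$ and $\frac18$ otherwise.

\paragraph{The clock.}
The \bfe{$b$-watchers} are the four nodes
\[
\gC_b(\kappa,q'_m),\qquad \gC_b(\kappa,D'),\qquad
r_t:=\gC_b(\kappa,\gI_{t\to b}(\kappa))\quad(t\in\{a,c\}).
\]
For $t\in\{a,c\}$ the \bfe{$t$-watchers} are the nodes $\gC_t(\kappa,\gAnd_t(\kappa,z))$, where $z$ ranges over the checklist nodes. For each of the three products $t$, let $R_t$ be $\gC_t$ applied to the list of all $t$-watchers. Finally, put
\begin{align*}
u_b&:=\gC_b(\gNot_b(R_b),\gNot_b(R_b)),\\
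u_t&:=\gC_t(\gNot_t(R_t),\gI_{\bar t\to t}(\gI_{b\to\bar t}(r_t)))\qquad(t\in\{a,c\}),\\
u&:=\gM_{\{a,c\}}(u_a,u_c),\qquad \kappa:=\gM_{\{a,b,c\}}(u_b,u).
\end{align*}
The network is lean and has polynomial size. Every directed cycle in it passes through $\kappa$ or through a rail.

\subsection{Its Nash equilibria}

\begin{lemma}\label{lem:ne}
In every Nash equilibrium $\kappa$ holds $t_0$, the node $\psi$ is inactive, and $X$ holds an element of $H$.
\end{lemma}

\begin{proof}
In a Nash equilibrium the source nodes hold their products.

Suppose that $\kappa$ holds $b$. By (W) so do all working nodes. Hence so do all checklist nodes, all $b$-watchers and $R_b$. Then $u_b$ holds $t_0$, so no neighbour of $\kappa$ holds $b$. This is a contradiction.

Suppose that $\kappa$ holds $t\in\{a,c\}$. If $q'_{j-1}$ holds $t$, then $t$ gives $q_j$ a positive payoff. The product $\bar t$ can do so only if $g_j$ holds it, and then $\theta(q_j,t)<\theta(q_j,\bar t)$. So $q_j$ holds $t$, and so does $q'_j$. By induction all checklist nodes hold $t$, and hence so do all $t$-watchers and $R_t$. Further, $r_t$ holds $t_0$. So no neighbour of $u_t$ holds $t$, and therefore neither $u_t$ nor $u$ does. This is again a contradiction.

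Thus $\kappa$ holds $t_0$, and consequently so do $u_a,u_b,u_c$. For $t\in\{a,c\}$ all $t$-watchers hold $t_0$, so $\gNot_t(R_t)$ holds $t$. As $u_t$ holds $t_0$, the node $r_t$ does not hold $b$. Neither does $\gC_b(\kappa,q'_m)$. But $R_b$ holds $b$, since $u_b$ does not. So the remaining watcher $\gC_b(\kappa,D')$ holds $b$, and hence $D'$ is inactive.

Each $k_{i,t}$ holds $a$ or $c$, so $X$ holds some $x\in\{a,c\}^n$. All rails $\rho_{i,x_i}$ are active. By monotonicity all $\varphi_{i,F(x)_i}$ are active, and so is $\psi$ if $x\notin H$. It remains to show that $\psi$ is inactive.

Suppose it is active. For each $i$ some $d_{i,t}$ holds $t$. So $Y_i$ holds a product $t$ that $d_{i,t}$ also holds, and $A_{i,t}$ is active. Hence $D$ is active, and for each $i$ some $\rho'_{i,t}$ is active. If $\rho'_{i,\bar t}$ is active too, then so is $A'_i$. Otherwise $k_{i,a}$, $k_{i,c}$ and $X_i$ all hold $t$, and again $A'_i$ is active. So $D'$ is active, a contradiction.
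\end{proof}

\subsection{Its improvement paths}

For $x\in\{a,c\}^n$ we define a joint strategy $s(x)$. The source nodes hold their products, $\kappa$ and the rails hold $b$, and $X$ holds $x$. The other nodes receive best responses, in topological order. Then all working nodes hold $b$, each $k_{i,t}$ holds $t$, and $\kappa$ is the only node that can improve.

A \bfe{run} is an improvement cycle, or an improvement path that starts at some $s(x)$. A \bfe{$t$-window} of a run is a maximal interval of moments at which $\kappa$ holds $t$. A \bfe{gap} is a maximal interval in which $\kappa$ is active. A \bfe{reset moment} is a moment just before $\kappa$ leaves $b$.

\begin{lemma}\label{lem:regular}
In every run the source nodes hold their products. Just before $\kappa$ leaves a product $t$, all $t$-watchers hold $t$, and just before it enters $t$, none does. Moreover, every improvement cycle contains a reset moment.
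\end{lemma}

\begin{proof}
On an improvement cycle $\kappa$ moves. Otherwise each rail could move in only one direction, so no rail would move, contrary to Note~\ref{note}.

Suppose that on such a cycle the source node for $t'$ holds $t_0$. Each $\gNot_t(R_t)$ contains a converter with the default $t'$ whose other neighbour lacks $t'$. This converter never enters $t'$, so it holds $t'$ always or never. The next node of the chain shares only $t'$ with it, so no later converter of the chain moves. Hence $\gNot_t(R_t)$ holds $t$ always or never, and $u_t$ does not move. This holds for all $t$, so $\kappa$ does not move, a contradiction. This proves the first claim.

A \emph{signal} is a Boolean function of the strategy of one node, such as $[x=t]$. We say that $\alpha$ \emph{follows} $\beta$ if $\alpha=\beta$ after each step that changes $\alpha$. In that case $\neg\alpha$ follows $\neg\beta$. Also, in one period of an improvement cycle $\alpha$ changes at most as often as $\beta$. The signal $[\gC_t(x,y)=t]$ follows both $[x=t]$ and $[y=t]$. For $z=\gI_{t\to t'}(x)$, the signal $[z=t]$ follows $[x=t]$, and $[z\ne t']$ follows $[z=t]$.

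Fix a $t$-watcher $o$. Consider the directed cycle through $\kappa$, $o$, $R_t$, $\gNot_t(R_t)$, $u_t$ and, if $t\ne b$, the node $u$. It contains three converters. So it yields signals
\[
\alpha_0=[\kappa=t],\quad \alpha_1=[o=t],\quad\ldots,\quad\alpha_\ell
\]
such that each follows the preceding one and $\alpha_0$ follows $\neg\alpha_\ell$. Here $\alpha_\ell$ is $[u_b\neq b]$ or $[u\neq t]$, and the signals of one node are consecutive. We must show that $\alpha_1=\alpha_0$ just before each change of $\alpha_0$.

On an improvement cycle all these signals change equally often. Between two consecutive changes of $\alpha_0$, the signal $\alpha_1$ changes at most once. So it changes exactly once, which gives the claim.

On a path from $s(x)$ we show that $\alpha_j\ne\alpha_{j-1}$ holds for at most one $j\geq1$. In $s(x)$ only $j=\ell$ is possible. A step of a node other than $\kappa$ can only move this index forward or remove it. A step that changes $\alpha_0$ requires $\alpha_0=\alpha_\ell$. So before it all signals are equal, and after it the only such index is $1$. This gives the claim.

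Finally, for $t\in\{a,c\}$ the path through $r_t$ and $u_t$ shows that on an improvement cycle $[\kappa=t]$ changes at most as often as $[\kappa=b]$. As $\kappa$ moves, it leaves $b$.
\end{proof}

\begin{lemma}\label{lem:reset}
At each reset moment of a run all working nodes hold $b$. In each gap that is followed by a $b$-window, $D'$ is active at some moment.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:regular} throughout. The second claim holds because $\gC_b(\kappa,D')$ leaves $b$ in the gap.

The first claim holds in $s(x)$. Consider any other reset moment, its $b$-window, and the gap before this window. Let $t\in\{a,c\}$.

\emph{The gap contains a $t$-window.} At the preceding reset moment $\gI_{t\to b}(\kappa)$ holds $b$. This is true in $s(x)$. In any other case $r_t$ entered $b$ in the preceding $b$-window; the converter held $b$ then, and it cannot leave $b$ in a $b$-window. Now $r_t$ leaves $b$ in the gap. So the converter does too, which requires $\kappa$ to hold $t$.

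\emph{In this $t$-window each checklist node $z$ holds $t$ at some moment.} When the window starts, $\gAnd_t(\kappa,z)$ does not hold $t$. Indeed, it did not hold $t$ when its watcher left $t$ after the preceding $t$-window (or in $s(x)$, if there was none), and it cannot enter $t$ outside a $t$-window. The watcher enters $t$ in the window. So $\gAnd_t(\kappa,z)$ does too, at a moment when $z$ holds $t$.

The gap thus contains two disjoint windows, in each of which every checklist node is active at some moment. No $q'_j$ can enter $b$ in a gap, so all $q'_j$ are active from the end of the earlier window to the end of the gap. During that time no $q_j$ can enter $b$. Hence all checklist nodes are active when the $b$-window starts.

In the $b$-window $\gC_b(\kappa,q'_m)$ enters $b$. So $q_1,q'_1,\ldots,q_m,q'_m$ all enter $b$, and their first entries occur in this order. When $q_j$ first enters $b$, the node $g_j$ holds $b$. By (W) and induction on $j$, it keeps $b$ until the window ends.
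\end{proof}

Consider now a gap of a run. By Lemma~\ref{lem:reset} it starts with all working nodes inactive. We record two consequences.
\begin{itemize}
\item[(G1)] A node $\varphi_{i,t}$ or $\psi$ that becomes active stays active until the gap ends. A node $d_{i,t}$ that enters $t$ keeps $t$ until the gap ends.
\item[(G2)] Until $D$ first becomes active, all $e_{i,t}$ hold $b$. So by (K), if $X$ stores $x$ when the gap starts, then it stores $x$ until then.
\end{itemize}
For (G1), note that an active rail stays active in a gap. An $\gAny$ or $\gAll$ node becomes active only when enough of its inputs are active, so the same follows for these nodes by induction. Also, $d_{i,t}$ leaves $b$ only after $\varphi_{i,t}$ has become active. Property (G2) follows from (P).

\begin{lemma}\label{lem:round}
Let $\sigma<\sigma'$ be consecutive reset moments of a run. Then $X$ stores some $y$ at $\sigma'$. If $X$ stores $x$ at $\sigma$, then $x\notin H$ and $y=F(x)$.
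\end{lemma}

\begin{proof}
In the gap after $\sigma$ the node $D'$ becomes active. This requires an active rail $\rho'_{i,t}$. So $D$ becomes active in the gap, for the first time at a moment $\tau$, say.

For each $i$ some $A_{i,t}$ was active before $\tau$. Put $y_i:=t$. By (P), first $d_{i,t}$ and then $Y_i$ held $t$. By (G1), $Y_i$ keeps $y_i$ until the gap ends. So by (P) the probe $\gT_{\bar y_i}(D,Y_i)$ is inactive throughout the gap. As a rail cannot become active in a $b$-window, $\rho'_{i,\bar y_i}$ and $e_{i,\bar y_i}$ hold $b$ throughout $[\sigma,\sigma']$.

Hence $A'_i$ can only have become active through $A'_{i,y_i}$. By (P), first $k_{i,y_i}$ and then $X_i$ held $y_i$. By (K) both keep $y_i$ until $\sigma'$. This proves the first claim.

Suppose that $X$ stores $x$ at $\sigma$. By (G2) and (P), no rail $\rho_{i,\bar x_i}$ is active in $[\sigma,\tau]$. So a node of the monotone circuits can be active in this interval only if it is true on $x$. Since $\psi$ and all $\varphi_{i,y_i}$ were active in it, we get $x\notin H$ and $y=F(x)$.
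\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Claim (i) follows from Lemma~\ref{lem:ne}. By Lemmas~\ref{lem:regular} and~\ref{lem:round}, the vectors stored at the reset moments of an improvement cycle form an orbit that avoids $H$. This proves (ii).

For (iii), let the orbit of $x$ avoid $H$, and suppose that an improvement path from $s(x)$ is finite. By Lemma~\ref{lem:ne} it ends in a gap, with $\psi$ inactive. By Lemma~\ref{lem:round}, $X$ stores some $x'\notin H$ when this gap starts. By (G1), $\psi$ was never active in this gap, so neither was $D$. By (G2), $X$ still holds $x'$ at the end. This contradicts Lemma~\ref{lem:ne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Let $H$ be the set of satisfying assignments of the formula, and let $F$ add $1$ modulo $2^n$. Every orbit contains all assignments, so Theorem~\ref{thm:sim} applies. Membership in NP holds because a Nash equilibrium can be verified in polynomial time.
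\end{proof}

As the network has source nodes, the theorem also holds for the non-trivial Nash equilibria of \cite{SA}, which are those in which some node holds a product.

\section{Nash equilibria: special cases}
\label{sec:ne-special}

Both bounds in the definition of a lean network are optimal, in a strong sense. The proof refines the monotone phases used in \cite{SA,ASW}. Additional care is needed because a scheduler does not control how ties are broken.

\begin{theorem}\label{thm:easy}
If a network uses at most two products, or each of its nodes has at most one neighbour, then its game has the uniform FIP. In particular, it is weakly acyclic and has a Nash equilibrium.
\end{theorem}

\begin{proof}
Suppose each node has at most one neighbour. Then the directed cycles are disjoint and no edge enters them. Games on simple cycles have the uniform FIP \cite{SA}. So we bring each cycle to an equilibrium, and then call the other nodes in topological order.

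Suppose the products are $a$ and $b$, and order the strategies by $b<t_0<a$. A player is \emph{low} if all his best responses lie above his strategy, and \emph{high} if all lie below it. He is \emph{torn} if he can improve but is neither low nor high. A torn player holds $t_0$, and both products would give him a positive payoff.

When a player moves up, the payoff that any other player gets from $a$ does not decrease, and that from $b$ does not increase. So a call that moves a player up makes nobody high. Symmetrically, a call that moves a player down makes nobody low. An \emph{up-phase} calls low players until none is left, and a \emph{down-phase} does the same for high players. Both phases terminate. After an up-phase followed by a down-phase, nobody is low or high.

Now repeat the following round. Call a torn player. If he ends at $a$, perform an up-phase, and otherwise a down-phase. After the round again nobody is low or high. We claim that a player who holds a best response before or after some call of the round is not torn at its end.

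By symmetry consider a round with an up-phase, and suppose such a player is torn at its end. Take the last time before or after a call at which he held a best response. He has not been called since. So he held $t_0$ then, and his payoff from $b$ was at most $0$. This payoff has not increased, a contradiction. Hence each round decreases the number of torn players.
\end{proof}

\section{The FIP, the FBRP and weak acyclicity: general case}
\label{sec:fip}

One reduction covers all three properties.

\begin{theorem}\label{thm:pspace}
It is PSPACE-hard to distinguish the lean networks whose game has the FIP from those whose game is not weakly acyclic. Deciding the FIP, the FBRP or weak acyclicity is PSPACE-complete, for arbitrary networks and for lean ones. All this remains true for networks without source nodes.
\end{theorem}

So the conjecture of \cite{SA} that the FBRP is not in co-NP is equivalent to $\mathrm{NP}\ne\mathrm{PSPACE}$. We use the following standard fact.

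\begin{lemma}\label{lem:orbit}
Given circuits for $F$ and $H$, it is PSPACE-hard to decide whether every orbit meets $H$.
\end{lemma}

\begin{proof}
Take a deterministic polynomial space machine and an input. Let $x$ consist of a configuration and a binary counter whose range exceeds the number of configurations. The map $F$ increments the counter and performs one step of the machine. When the counter overflows, $F$ instead restores the initial configuration. Let $H$ consist of the $x$ with an accepting configuration. Every orbit passes through the initial configuration with the counter $0$. So all orbits meet $H$ iff the machine accepts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Hardness follows from Theorem~\ref{thm:sim} and Lemma~\ref{lem:orbit}.

To remove the source node for $t$, replace it by a cycle of two nodes, each with the single product $t$ and the threshold $\frac12$. One of them takes over its outgoing edges. Once the two nodes agree they never move, and any move makes them agree. So they do not move on an improvement cycle, and the proof of Theorem~\ref{thm:sim}(ii) is unchanged. For (iii), let both hold $t$ in $s(x)$.

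For membership, note that reachability by improvement steps, or by best response steps, is decidable in polynomial space by Savitch's theorem. It then suffices to enumerate joint strategies. The FIP or the FBRP fails iff some joint strategy lies on a cycle of such steps. Weak acyclicity holds iff a Nash equilibrium is reachable from each joint strategy.
\end{proof}

\section{The FIP and the FBRP: special cases}
\label{sec:fip-special}

We now show that the FIP stays hard in both classes of Theorem~\ref{thm:easy}.

\subsection{Networks with one product}

Here each player has two strategies, so the FIP and the FBRP coincide.

\begin{theorem}\label{thm:one}
Deciding the FIP is PSPACE-complete for equitable networks with one product, no source nodes, and at most three neighbours per node.
\end{theorem}

\begin{proof}
Write $1$ for the product and $0$ for $t_0$. We reduce from the problem of Lemma~\ref{lem:orbit}, with $F$ and $H$ over $\{0,1\}^n$. For an integer $k$ put $v_k:=k\bmod 2$.

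\emph{The network.} There are three clock nodes $c_{k+2}:=\gC(c_k,R_k)$. The indices of $c$ and $R$ are taken modulo $3$, and $R_k$ is defined below. The clock is in \emph{phase} $k$ if $c_k$ and $c_{k+1}$ hold $v_k$ and $c_{k+2}$ does not. This depends only on $k$ modulo $6$, as do the following objects.
\begin{itemize}
\item For a node $z$, the node $\Delta_k(z)$ has the neighbours $c_k,c_{k+1},z$. Its threshold is $\frac56$ if $v_k=1$ and $\frac16$ otherwise. Its unique best response is $v_k$ if all three hold $v_k$, and $1-v_k$ otherwise.

\item The register $Z_k$ consists of the nodes $Z_k[i,\varepsilon]$, where $1\le i\le n$ and $\varepsilon\in\{0,1\}$. Each is a separate copy of $\gC(c_k,c_{k+1})$.

\item In \emph{circuit} $k$ the value $v_k$ means `true'. Let $\psi$ and $\varphi_{i,\varepsilon}$ be monotone circuits for `$x\notin H$' and `$F(x)_i=\varepsilon$', with $Z_{k-2}[j,\delta]$ in place of the literal `$x_j=\delta$'. Circuit $k$ is a monotone circuit with binary gates for
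\begin{equation}\label{eq:circuit}
\psi\wedge\bigwedge_i\bigvee_\varepsilon Z_{k-2}[i,\varepsilon]
\wedge\bigwedge_i\bigvee_\varepsilon\bigl(\varphi_{i,\varepsilon}\wedge Z_{k-1}[i,1-\varepsilon]\bigr).
\end{equation}
Its gates are $\gAnd$ and $\gOr$ nodes, with the roles exchanged if $v_k=0$. A gate reads each of its inputs $z$ through the node $\Delta_k(z)$.
\end{itemize}
An \emph{obligation} is a pair $(z,l)$, and its watcher is $\gC(c_l,\Delta_l(z))$. Circuit $k$ contributes $(\Delta_k(z),k+1)$ for each input $z$ of a gate, $(z,k+3)$ for each gate $z$, and $(z,k)$ for its output $z$. The node $R_k$ is $\gC$ applied to the watchers of all obligations $(z,l)$ with $l\equiv k\pmod 3$.

\emph{An improvement cycle yields an orbit that avoids $H$.} Every directed cycle contains a clock node, so some clock node moves. If all three clock nodes agree, none can ever move. In phase $k$ a move of a clock node leads either to agreement or to phase $k+1$. So the phases succeed each other in order, and we number them by all integers. A node $\Delta_k(z)$ can enter $v_k$ only in the phases congruent to $k$ modulo $6$. The register $Z_k$ is constant throughout the phases $k+1$ and $k+2$.

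We count changes as in Lemma~\ref{lem:regular}. The watcher of $(z,l)$ changes at most as often as $c_l$ and at least as often as $c_{l+2}$. So all these numbers are equal, and the watcher copies every change of $c_l$. It therefore enters $1-v_l$ during the phases $l-3,l-2,l-1$, and enters $v_l$ during the phases $l,l+1,l+2$. In between, $\Delta_l(z)$ enters $v_l$. Hence $z$ holds $v_l$ at some moment of phase $l$.

Apply this to circuit $k$. Each of its nodes $\Delta_k(z)$ is false at some moment of phase $k-5$, and stays false until phase $k$. Each gate is false at some moment of phase $k-3$, and so it also stays false until phase $k$. In phase $k$ the inputs are constant and the output becomes true. By induction on the gates, (\ref{eq:circuit}) holds in phase $k$.

By (\ref{eq:circuit}) for $k$, at least one of $Z_{k-2}[i,0]$ and $Z_{k-2}[i,1]$ holds $v_k$. By (\ref{eq:circuit}) for $k-1$, at least one holds $v_{k-1}$. So exactly one holds $v_k$, say $Z_{k-2}[i,x^k_i]$. Now (\ref{eq:circuit}) says that $x^k\notin H$ and that $Z_{k-1}[i,1-F(x^k)_i]$ holds $v_k$ for all $i$. The latter means that $x^{k+1}=F(x^k)$.

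\emph{An orbit $(x^k)$ that avoids $H$ yields an infinite improvement path.} Say that $Z_l$ \emph{encodes} $x$ if exactly its nodes $Z_l[i,x_i]$ hold $v_l$, and that it is \emph{blank} if none does. We maintain the following at the start of phase $k$:
\begin{itemize}
\item $Z_{k-2}$ and $Z_{k-1}$ encode $x^k$ and $x^{k+1}$, and $Z_k,Z_{k+1},Z_{k+2}$ are blank;
\item the chain $R_{k-1}$ and its watchers hold $v_{k-1}$.
\end{itemize}
In phase $k$ the nodes of $Z_k$ and $Z_{k+3}$ can move to $v_k$. Use this to make $Z_k$ encode $x^{k+2}$ and to make $Z_{k+3}$ blank. Then call all nodes other than the clock nodes and the registers, in topological order. The output of circuit $k$ becomes true, and all gates and $\Delta$-nodes of the other circuits become false. So $\Delta_k(z)$ holds $v_k$ for each obligation $(z,k)$. All nodes $\Delta_{k+3}(z)$ hold $v_k$ as well. Hence $R_k$ and its watchers hold $v_k$, while $R_{k-1}$ has not moved. Finally $c_{k+1}$ switches to $v_{k-1}=v_{k+1}$, which starts phase $k+1$.
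\end{proof}

\subsection{Simple cycles}

On a simple cycle the FBRP is decidable in polynomial time \cite{SA}. The next theorem answers the question of \cite{SA} about the FIP.

\begin{theorem}\label{thm:cycle}
Deciding the FIP is PSPACE-complete for networks whose graph is a simple cycle. This holds even for a fixed number of products and with the same fixed weight on all edges.
\end{theorem}

A node with one neighbour will act as a bounded counter. It counts up by copying its neighbour, and counts down by switching to a product with a lower threshold. We first describe what a cycle of such counters can do.

Write $[K]:=\{1,\ldots,K\}$. A \bfe{stream} over $[K]$ is a periodic sequence $(s_k)_{k\in\mathbb Z}$ of letters from $[K]$ such that $s_{k+1}\le s_k+1$ for all $k$. We identify streams that differ by a shift.

A stream determines a walk on $\{0,\ldots,K\}$ with steps $\pm1$, whose successive up-steps end at the heights $s_k$. The \bfe{record} $(d_k)$ of $s$ lists the heights at which the down-steps of this walk start. Put $s^*:=(K+1-d_k)$. This is the stream of the walk turned upside down. So $s^{**}=s$, and a letter $j$ occurs in $s$ iff $K+1-j$ occurs in $s^*$.

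A \bfe{program} is a sequence of instructions of two kinds.
\begin{itemize}
\item A \bfe{flip} transforms $s$ into $s^*$.
\item A \bfe{relabelling} by $Q\subseteq[K]\times[K']$ transforms $s$ into any stream $s'$ over $[K']$ with $(s_k,s'_k)\in Q$ for all $k$. It fails if there is none.
\end{itemize}
We require that a program starts and ends with the same alphabet $[L]$, and that none of its alphabets is larger. Let $\Lambda$ be the stream that repeats $1,2,\ldots,L$.

\begin{lemma}\label{lem:ring}
From a program one can construct in polynomial time a network on a simple cycle, with at most $3(L+1)^2$ products and all weights equal to $\frac5{4L+1}$, such that the following holds.
\begin{enumerate}[(i)]
\item If the game lacks the FIP, then the program can transform some stream into itself.
\item If the program can transform $\Lambda$ into itself, then the game lacks the FIP.
\end{enumerate}
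\end{lemma}

\begin{proof}
Node $i$ of the cycle $1\to\cdots\to n\to1$ will perform a flip followed by a relabelling by some $Q_i\subseteq[K_i]\times[K_{i+1}]$. So a flip takes one node and a relabelling takes two. Let the program occupy the nodes $1,\ldots,n_0$. We append an even number of flips, at least $2n_0+8$, so that $n$ is a multiple of $3$. Put
\[
E_i:=\{(u,v)\mid(K_i+1-u,v)\in Q_i\}.
\]
We measure weights and thresholds in units of $\frac1{4L+1}$, so each weight is $5$. Node $i$ has the following products, in which the first coordinate is taken modulo $3$.
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
kind & product & threshold\\
\hline
private & $(i,v)$ for $0\le v\le K_i$ & $4v+1$\\
incoming & $(i-1,u,v)$ for $(u,v)\in E_{i-1}$ & $4v+1$\\
outgoing & $(i,u,v)$ for $(u,v)\in E_i$ & $4u-2$\\
\hline
\end{tabular}
\end{center}
The nodes $i$ and $i+1$ share exactly the outgoing products of $i$. A \emph{transfer} is a step in which a node enters the product held by its neighbour. Every other improvement step lowers the threshold of the moving node, where $t_0$ counts as having the threshold $0$.

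(i) Consider an improvement cycle. By Note~\ref{note} all nodes move, so each makes a transfer. While $i$ stays at an outgoing product, $i+1$ enters that product at most once.

Define the \emph{height} of node $i$ as follows. It is $0$ at $t_0$, and $v$ at the products $(i,v)$ and $(i-1,u,v)$. During a stay at $(i,u,v)$ it is $u$ until $i+1$ enters this product, and $u-1$ afterwards. By the table, a step that lowers the threshold does not increase the height.

A transfer of $(i,u,v)$ lowers the height of $i$ from $u$ to $u-1$ and takes $i+1$ to the height $v$. As it is an improvement, the previous threshold of $i+1$ exceeded $4v-4$, so its previous height was at least $v-1$. Thus the sum of the heights never increases, and by periodicity it is constant.

Consequently heights change only in transfers, each of which pairs a down-step of $i$ from $u$ with an up-step of $i+1$ to $v$, where $(u,v)\in E_i$. Let $s^i$ be the stream of the walk performed by the height of $i$. Then $s^{i+1}$ is a relabelling of $(s^i)^*$ by $Q_i$. The appended flips cancel, so the program transforms $s^1$ into itself.

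(ii) Suppose that all nodes hold private or incoming products, and that $i$ and $i+1$ have the heights $u$ and $v-1$, where $(u,v)\in E_i$. Then $i$ can enter $(i,u,v)$, next $i+1$ can enter it, and next $i$ can enter $(i,u-1)$. Call these three improvement steps a \emph{push} on the edge $i\to i+1$. It suffices to find an infinite sequence of pushes.

An execution of the program from $\Lambda$ to $\Lambda$ prescribes a sequence of pushes, indexed by $\mathbb Z$, on each edge of the path $n\to1\to\cdots\to n_0+1$. For $1\le i\le n_0$, the walk of node $i$ prescribes how the pushes on its two edges interleave. We merge all these pushes into one sequence, edge by edge: each maximal group of consecutive pushes out of $i$ is inserted right after the push into $i$ that precedes it. We start anywhere in this sequence, with the matching heights.

It remains to empty node $n_0+1$ whenever it reaches the height $L$, and to refill node $n$ whenever it reaches $0$. We keep each of the \emph{inner} nodes $n_0+2,\ldots,n-1$ either empty (height $0$) or full (height $L$). Initially $n_0+3$ of them are full and at least $n_0+3$ are empty. The other nodes always have total height between $0$ and $(n_0+2)L$. So there is always a full inner node and an empty one. Among the appended nodes, $L$ pushes move the content of a full node to an empty successor. Hence both tasks can always be carried out.
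\end{proof}

We reduce from a variant of corridor tiling (see \cite{vEB}). An instance of \bfe{STRIP} over a finite set $\Gamma$ consists of relations $A_i,B_i\subseteq\Gamma^2$ for $1\le i<m$. A solution is an array $(x_{i,k})$, where $1\le i\le m$ and $k\in\mathbb Z$, such that always
\[
(x_{i,k},x_{i+1,k})\in A_i\quad\text{and}\quad(x_{i,k},x_{i+1,k+1})\in B_i.
\]
By the pigeonhole principle, a solvable instance has a solution that is periodic in $k$.

\begin{lemma}\label{lem:strip}
For some fixed $\Gamma$, solvability of STRIP is PSPACE-hard.
\end{lemma}

\begin{proof}
Fix a deterministic linear bounded automaton with a PSPACE-complete language. Its configurations are words in $\Sigma^m$, and each symbol of the next configuration is determined by three adjacent symbols.

Consider sequences of rows with $m$ cells, indexed by $\mathbb Z$. A row contains a word from $\Sigma^m$, a counter with $m$ digits in base $|\Sigma|$, and the carries for adding $1$ to it. Each cell also has a copy of the last carry. In the next row the counter is incremented modulo $|\Sigma|^m$. The next word is the initial configuration if the last carry is $1$, and otherwise it is obtained by the local rule. Symbols with an accepting state are forbidden. Such a sequence exists iff the automaton does not accept.

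All these conditions concern blocks of two rows and three cells, and may depend on the position of the block. Let $\Gamma$ be the set of such blocks, padded at the borders. The entry $x_{i,k}$ stands for the block around cell $i$ in the rows $k$ and $k+1$. The relations $A_i$ and $B_i$ say that both blocks satisfy the conditions and agree where they overlap.
\end{proof}

Next we introduce three subprograms. An \bfe{ascent} is the word $1,2,\ldots,K$ with some \bfe{extra} letters $j_1\le\cdots\le j_r$ inserted so that it stays sorted. If a stream is a concatenation of ascents, then its record is the concatenation of the corresponding words
\begin{equation}\label{eq:record}
j_1,\ldots,j_r,\ K,K-1,\ldots,1.
\end{equation}
A \bfe{rotation} by $r$ is the relabelling that adds $r$ to each letter, modulo the size of the alphabet.

\begin{lemma}\label{lem:filter}
For $L\ge4$ there is a program $\mathsf{Filter}$ that leaves $\Lambda$ and the constant streams unchanged, and fails on all other streams over $[L]$.
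\end{lemma}

\begin{proof}
Let $T$ consist of $L$ rotations by $1$. It succeeds iff each letter is followed by itself or by its cyclic successor, as one sees by rotating that letter to $1$. In that case it returns its input, which is constant or a concatenation of ascents.

Let $T'$ be a flip, then $T$, then a flip. It succeeds iff in the record each letter is followed by itself or by its cyclic predecessor, and it then returns its input. In (\ref{eq:record}) the first extra letter outside $\{1,L\}$, if there is one, is preceded by $1$. So $T'$ succeeds only if all extra letters lie in $\{1,L\}$.

Let $\mathsf{Filter}$ consist of $T$, $T'$, a rotation by $2$, $T'$, and a rotation by $-2$. The rotation by $2$ maps $\{1,L\}$ to $\{3,2\}$, so no extra letter is possible. Clearly $\Lambda$ and the constant streams pass.
\end{proof}

Let $K$ be even. We view a concatenation of ascents as the list of all integers, reduced modulo $K$, and each extra letter as a \bfe{particle} placed at an integer. Assume that all particles are at even positions, and number them so that their positions are non-decreasing.

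\begin{lemma}\label{lem:particles}
\leavevmode
\begin{enumerate}[(i)]
\item For even $y$ and $\delta$ with $|\delta|\le K-3$ there is a program $\mathsf{Jump}(y,\delta)$ with exactly the following outcomes. Any periodic selection of the particles at positions congruent to $y$ modulo $K$ moves by $\delta$, provided the positions remain non-decreasing.
\item For even $p$ with $2\le p\le K-2$ there is a program $\mathsf{Check}(p)$ with the following property. Suppose that each position congruent to $p$ carries at most one particle. Then the program succeeds iff each of these positions carries one, and it moves these particles by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rotate $y$ to a letter $j$ such that both $j$ and $j+\delta$ lie in $\{2,\ldots,K-1\}$. Flip, relabel by the identity together with the pair $(K+1-j,K+1-j-\delta)$, flip, and rotate back.

The relabelling replaces some occurrences of $j$ in the record by $j+\delta$. The only condition is that the result never drops by more than $1$ in a step. In (\ref{eq:record}) the part $K,\ldots,1$ keeps its end letters, so it cannot change. The extra letters are preceded by $1$ and followed by $K$, and they all have the same parity. So the condition says exactly that they remain non-decreasing. The result is again of the form (\ref{eq:record}), and the claim follows from $s^{**}=s$.

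(ii) Relabel $p$ by $p$ or $p+1$, relabel $p+1$ by $p+2$, and keep all other letters. Each relabelled ascent must pass through $p$ and $p+1$ on its way from $p-1$ to $p+2$. This requires two occurrences of $p$, and it determines the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Membership follows from Theorem~\ref{thm:pspace}. For hardness take an instance of STRIP over the set $\Gamma$ of Lemma~\ref{lem:strip}. Put $J:=4|\Gamma|^2+|\Gamma|+2$, fix an even $g>(6J+4)^2$, and let $K:=10g$ and $L:=K+2$. These numbers are constants.

\emph{Offsets.} There is a particle for each $l\in\mathbb Z$. It has the \emph{offset} $o$ if its position is $5gl+2+o$. We use as offsets only the first $J$ even numbers in each of the intervals
\[
[-3g,-2g)\ \text{(\emph{left})},\qquad [0,g)\ \text{(\emph{central})},\qquad [3g,4g)\ \text{(\emph{right})}.
\]
The position modulo $K$ then determines the parity of $l$ and the offset. So by Lemma~\ref{lem:particles}(i) we can \emph{offer} to the particles of one parity a jump from one offset to another, whenever one of the two is central. The positions are non-decreasing unless some particle $l$ has a right offset while $l+1$ has a left offset.

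\emph{The main part.} It starts with all offsets equal to $2$. The entry $x_{i,k}$ is carried by the particle $2k-i$, so \emph{layer} $i$ uses the particles of the parity of $i$. An offset is \emph{fresh} for a layer if it differs from $0$ and $2$ and has not yet been used for this layer. We use three operations.
\begin{itemize}
\item To \emph{open} a layer, choose for each $\gamma\in\Gamma$ a fresh central offset, called the \emph{current offset} of $\gamma$, and offer a jump from $2$ to it.

\item Let two layers of opposite parity be open. We \emph{forbid} that a particle $l$ of one layer has the value $\gamma$ while $l+1$ has the value $\gamma'$, as follows. Offer to the former layer a jump from the current offset of $\gamma$ to a fresh right offset. Offer to the latter a jump from the current offset of $\gamma'$ to a fresh left offset. Then offer jumps from these two offsets to fresh central offsets. These become the current offsets of $\gamma$ and $\gamma'$ in the respective layers.

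\item To \emph{close} a layer, offer jumps from all its current offsets to $0$. Then apply $\mathsf{Check}(p)$, where $p\in\{2,5g+2\}$ corresponds to its offset $0$. This returns its particles to the offset $2$.
\end{itemize}
The main part opens layer $1$. Then, for $i=1,\ldots,m-1$, it opens layer $i+1$, forbids the pairs outside $A_i$ and $B_i$, and closes layer $i$. This is possible because $x_{i+1,k}$ and $x_{i+1,k+1}$ are carried by the two particles adjacent to the one that carries $x_{i,k}$. Finally it closes layer $m$. Each layer takes part in at most $4|\Gamma|^2$ prohibitions, so there are enough fresh offsets.

To pass the check, a particle must take one of the opening jumps, which defines its value. It must then take every jump offered from its offset, since no second jump is offered from that offset before the check. Two adjacent particles with a forbidden pair of values would therefore get out of order. So a successful execution yields a solution. Conversely, a periodic solution yields a successful execution, which ends with all offsets equal to $2$.

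\emph{The program.} Let $\mu:[L]\to[K]$ be the non-decreasing surjection that takes the values $4$ and $5g+4$ twice. It relabels $\Lambda$ into the stream in which all offsets are $2$.

Call a letter of $[K]$ \emph{special} if it corresponds to one of our offsets or to the offset $1$. Call a letter of $[L]$ special if its image under $\mu$ is. There are at most $6J+4$ special letters in $[L]$. So some $r\not\equiv0\pmod L$ is not the difference of two of them modulo $L$. The program is
\[
\mathsf{Filter};\quad\text{relabel by }\mu;\quad\text{main part};\quad
\text{relabel by }\mu^{-1};\quad\text{rotate by }r.
\]

If the instance is solvable, the program can transform $\Lambda$ into itself, since rotations only shift $\Lambda$.

Conversely, suppose that it transforms a stream $s$ into itself. By Lemma~\ref{lem:filter}, $s$ is constant or equals $\Lambda$. Suppose $s$ is constant. The subprograms $\mathsf{Jump}$ and $\mathsf{Check}$ produce new letters only from special letters, and the new letters are special. So just before the last rotation the stream equals $s$ if the letter of $s$ is not special, and otherwise it has only special letters. In both cases the rotation by $r$ does not produce $s$. Hence $s=\Lambda$, and the instance is solvable.

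By Lemma~\ref{lem:ring}, the resulting game has the FIP iff the instance has no solution. The theorem follows, as PSPACE is closed under complement.
\end{proof}

\section{The uniform FIP}
\label{sec:ufip}

The uniform FIP involves a contest: the scheduler decides who moves, and the selected player decides how. This raises the complexity.

\begin{theorem}\label{thm:exp}
Deciding the uniform FIP is EXPTIME-complete, for arbitrary networks and for lean ones. This remains true for networks without source nodes.
\end{theorem}

\begin{proof}
For membership, mark all Nash equilibria. Then repeatedly mark each joint strategy in which some player can improve and all his improvement steps lead to marked joint strategies. The game has the uniform FIP iff everything gets marked (see \cite{AS}). This takes exponential time.

For hardness we use the fact that alternating polynomial space equals EXPTIME \cite{CKS}. Take such a machine in which each configuration has two successors, the halting ones being their own successors. Define $H$ and $F(x,v,w)$ as in Lemma~\ref{lem:orbit}. Here $v\in\{a,c\}$ selects the successor of an existential configuration, and $w\in\{a,c\}$ that of a universal one. Positional strategies in the acceptance game give the following.
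\begin{itemize}
\item If the machine accepts, there is a function $v(x)$ such that every sequence with $x^{k+1}=F(x^k,v(x^k),w_k)$ meets $H$.
\item Otherwise there are $x^0$ and a function $w(x)$ such that every sequence with $x^{k+1}=F(x^k,v_k,w(x^k))$ that starts at $x^0$ avoids $H$.
\end{itemize}

\emph{The network.} We extend the network of Section~\ref{sec:ne}. Add the working nodes $f_t:=\gI_{b\to t}(\kappa)$ for $t\in\{a,c\}$, and two non-working nodes $V$ and $W$. Put $V:=\gM_{\{a,c\}}(f_a,f_c)$. The neighbours of $W$ are $f_c$ and the source node for $a$. Its thresholds are $\frac14$ for $a$ and $c$, and $\frac18$ for $b$. The circuits for $F$ read the literals `$v=t$' and `$w=t$' from the rails
\[
\gHold(\gT_t(\gT_t(\kappa,f_t),V))\quad\text{and}\quad
\gHold(\gT_t(\gT_c(\kappa,f_c),W)).
\]
We also add the $b$-watcher $\gC_b(\kappa,W)$.

In a Nash equilibrium in which $\kappa$ holds $b$, the new watcher would hold $b$. In one in which $\kappa$ holds $t_0$, both $V$ and $W$ hold $a$ or $c$, the corresponding rails are active, and the new watcher holds $t_0$. With these remarks the proofs of Lemmas~\ref{lem:ne}--\ref{lem:reset} go through.

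In a gap $f_t$ does not leave $t$. While $f_t$ holds $t$, the node $V$ does not leave $t$. While $f_c$ holds $c$, the node $W$ leaves neither $a$ nor $c$. So by (P), if the rail of $V$ or $W$ for $t$ becomes active in a gap, then that node holds $t$ when the gap ends. The proof of Lemma~\ref{lem:round} therefore goes through with the conclusion $y=F(x,v,w)$. Here $v$ and $w$ are the strategies of $V$ and $W$ at the end of the gap, with an arbitrary bit in place of a strategy outside $\{a,c\}$.

\emph{The machine accepts.} Use the following scheduler. Whenever $\kappa$ has just left $b$ and $X$ stores some $x$, call $f_{v(x)}$ and then $V$. At other moments select any player who can improve.

Suppose that a resulting path is infinite. It has a suffix in which every joint strategy recurs infinitely often, so each finite segment of this suffix is part of an improvement cycle. Hence the suffix has infinitely many reset moments, and Lemmas~\ref{lem:reset} and~\ref{lem:round} apply to them. At each of them $X$ stores some $x$, and $f_a$ and $f_c$ hold $b$. So after the two calls $V$ holds $v(x)$, and it keeps it until the gap ends. The stored vectors thus satisfy $x^{k+1}=F(x^k,v(x^k),w_k)$ and avoid $H$, a contradiction. So the game has the uniform FIP.

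\emph{The machine does not accept.} Take any scheduler and start at $s(x^0)$. Let each selected player switch to a best response. When $W$ has a choice, let it take $w(x)$, where $x$ is the vector stored at the latest reset moment.

We claim that $W$ holds $b$ at each reset moment, and holds $w(x)$ at the end of the following gap whenever $\kappa$ returns to $b$. Initially $W$ holds $b$. Suppose it holds $b$ at some reset moment. Before $\kappa$ returns to $b$, the new watcher leaves $b$, so $W$ does too. This can only happen after $f_c$ has left $b$, by entering $c$. Then $a$ and $c$ are both best responses of $W$, so it enters $w(x)$ and keeps it until the gap ends. Before the next reset moment the watcher enters $b$, so $W$ does too. This is a best response only if $f_c$ holds $b$, and then both keep $b$ until the window ends. This proves the claim.

The stored vectors thus satisfy $x^{k+1}=F(x^k,v_k,w(x^k))$, so they avoid $H$. As in the proof of Theorem~\ref{thm:sim}(iii), the path is infinite. So the game does not have the uniform FIP.

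Source nodes are removed as in the proof of Theorem~\ref{thm:pspace}.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

\subsection{Summary of the results}

The table gives the resulting classification. A complexity class stands for completeness for that class. The starred entries are due to \cite{SA}.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
property & arbitrary & lean & one or two & simple\\
 & & & products & cycle\\
\hline
Nash equilibrium & NP$^*$ & NP & always$^*$ & always$^*$\\
FBRP & PSPACE & PSPACE & PSPACE & polynomial$^*$\\
FIP & PSPACE & PSPACE & PSPACE & PSPACE\\
Uniform FIP & EXPTIME & EXPTIME & always & always$^*$\\
Weakly acyclic & PSPACE & PSPACE & always & always$^*$\\
\hline
\end{tabular}
\end{center}

\subsection{Final comments}

Theorems~\ref{thm:np} and~\ref{thm:pspace} apply to more properties than those in the table. Consider any property that is implied by the FIP. On lean networks it is NP-hard if it implies the existence of a Nash equilibrium, and PSPACE-hard if it implies weak acyclicity. The latter covers all the classes of games defined by schedulers in \cite{AS}. Since social network games are polymatrix games \cite{SA}, all our lower bounds also hold for polymatrix games.

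We did not determine the complexity of the FIP and the FBRP when there are at most two products and, at the same time, at most two neighbours per node. Also, the cycles of Theorem~\ref{thm:cycle} are not equitable and use a large constant number of products. We do not know the least number of products for which that theorem holds.

\end{document}
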